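\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Osc}{\mathrm{Osc}_1}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\cqfd}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\title{A short proof of the particle error estimates for branching intensity
measures with spontaneous births}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caron, Del Moral, Doucet and Pace established non asymptotic and time-uniform
error estimates for a particle approximation of the intensity measures of a
spatial branching process with spontaneous births. We give a short and
self-contained proof of their theorem, with smaller constants. The estimates
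are read off a single measure valued martingale and a lower bound on its mass.
No Lipschitz analysis of the nonlinear semigroup is needed, and the variance
bound takes one conditioning step. We also recover the long time behavior of
the model and the fluctuations of the scheme.
\end{abstract}

\section{Introduction}

In multi-target tracking, a population of targets that move, die, spawn and
appear spontaneously is often summarized by its intensity measure. This is the
object propagated by the PHD filter of Mahler~\cite{mahler}, which is commonly
implemented with particles~\cite{vsd}. In the absence of observations, the
intensity solves an affine equation: a Feynman-Kac recursion to which a birth
measure is added at each step.

Caron, Del Moral, Doucet and Pace~\cite{cddp} designed a mean field particle
scheme for this equation. Their main approximation result
\cite[Theorem 3.2]{cddp} gives $\mathbb{L}_r$ error bounds, their uniformity in
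time under a mixing condition, and a variance bound for the total mass. (We
use the numbering of the arXiv version.) The proof studies the nonlinear
semigroup acting on pairs made of a mass and a probability measure. This
semigroup is written as a mixture of Feynman-Kac semigroups (Proposition 4.3).
A weak Lipschitz inequality is imported for the latter (Lemma 4.4), extended to
the mixture (Proposition 4.5), and examined in three regimes. The variance is
treated separately, through a recursion involving all earlier variances, which
is solved by summing over increasing integer paths (Theorem 5.2). Weak
Lipschitz inequalities are also the basis of the extension to nonlinear
multi-target filters in~\cite{cdpv}.

The purpose of this note is to show that none of these steps is needed. We
keep the surviving targets and the future births together in one unnormalized
measure, the conditional mean of the final particle measure given the past. A
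sampling step changes this measure linearly, and its mass has a lower bound
that is known before the step is made. The variance estimate follows by
squaring the mass, and the $\mathbb{L}_r$ estimate by dividing by it. The only
result we quote for this is Hoeffding's inequality.

Several ingredients are not new. The martingale appears in
\cite[Proposition 5.1 and Theorem 5.2]{cddp}, where it is used for the
unnormalized measures and the fluctuations. Its normalized values are the terms
of the telescoping sum used there. That sum, the centering of the test function
to linearize a ratio, and the mixing estimates of Lemma~\ref{lemmix} are
classical for models without births~\cite{dg,fk}; see~\cite{dmg} for recent
developments. For those models, variance bounds of the present type are due to
C\'erou, Del Moral and Guyader~\cite{cdg}, and a martingale approach to them is
found in Whiteley, Lee and Heine~\cite{wlh}. What we add is the direct estimate
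of the increments, births included, in Section~\ref{secpart}, together with the
short summation of the resulting constants in Section~\ref{secunif}.

The note is arranged as follows. Section~\ref{secmodel} recalls the model and
the scheme, and Section~\ref{secmain} states the results. Section~\ref{secsg}
contains the deterministic estimates and Section~\ref{secpart} the
probabilistic ones. The main theorem is proved in Sections~\ref{seclem},
\ref{secunif}, \ref{secint} and~\ref{secprob}. Sections~\ref{seclong}
and~\ref{secclt} treat the two other theorems of~\cite{cddp} and are not used
in that proof.

\section{The intensity equation and its particle approximation}
\label{secmodel}

\subsection{Sequence of intensity measures}

For each $n\geq0$ we are given a measurable space $E_n$, a finite positive
birth measure $\mu_n$ on $E_n$, a Markov kernel $M_{n+1}$ from $E_n$ into
$E_{n+1}$, and a measurable function $G_n$ on $E_n$ with
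$0<\inf G_n\leq\sup G_n<\infty$. The value $G_n(x)$ is the mean offspring
number of a target at $x$. We assume $\mu_0(1)>0$. With
$Q_{n+1}(x,dy):=G_n(x)M_{n+1}(x,dy)$, the intensity measures and their
normalized versions are defined by
\[
\gamma_0=\mu_0,\qquad \gamma_{n+1}=\gamma_nQ_{n+1}+\mu_{n+1},\qquad
\eta_n=\gamma_n/\gamma_n(1).
\]
Setting $Q_{p,n}:=Q_{p+1}\cdots Q_n$ and $Q_{n,n}:=Id$, we get
\begin{equation}\label{explicit}
\gamma_n=\sum_{0\leq p\leq n}\mu_pQ_{p,n}.
\end{equation}

\subsection{Mean field particle interpretation}

Choose Markov kernels $K_{n+1,(m,\eta)}$ from $E_n$ into $E_{n+1}$, indexed
measurably by a mass $m>0$ and a probability measure $\eta$ on $E_n$, such that
\begin{equation}\label{mckean}
\eta K_{n+1,(m,\eta)}=\frac{m\,\eta Q_{n+1}+\mu_{n+1}}{m\,\eta(G_n)+\mu_{n+1}(1)}.
\end{equation}
The scheme uses $N$ particles $(\xi_n^i)_{1\leq i\leq N}$ and a mass
$\gamma_n^N(1)$. We put
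\[
\eta_n^N:=\frac1N\sum_{i=1}^N\delta_{\xi_n^i},\qquad
\gamma_n^N:=\gamma_n^N(1)\,\eta_n^N,\qquad
K_{n+1}^N:=K_{n+1,(\gamma_n^N(1),\eta_n^N)}.
\]
Let $\Fa_n$ be generated by the particles up to time $n$, and let $\Fa_{-1}$ be
trivial. Initially the $\xi_0^i$ are independent with law $\eta_0$, and
$\gamma_0^N(1)=\mu_0(1)$. Given $\Fa_n$, the $\xi_{n+1}^i$ are independent with
laws $K_{n+1}^N(\xi_n^i,\cdot)$, and
\begin{equation}\label{mass}
\gamma_{n+1}^N(1)=\gamma_n^N(1)\,\eta_n^N(G_n)+\mu_{n+1}(1).
\end{equation}

Set $\widehat\gamma_0^N:=\mu_0$ and
$\widehat\gamma_p^N:=\gamma_{p-1}^NQ_p+\mu_p$ for $p\geq1$. This measure is
$\Fa_{p-1}$-measurable. By (\ref{mckean}) and (\ref{mass}), its mass is
$\gamma_p^N(1)$ and
\begin{equation}\label{local}
\gamma_p^N=\widehat\gamma_p^N+\frac{\gamma_p^N(1)}{\sqrt N}\,W_p^N,
\qquad
W_p^N(\varphi):=\frac1{\sqrt N}\sum_{i=1}^N
\left[\varphi(\xi_p^i)-\EE\left(\varphi(\xi_p^i)\mid\Fa_{p-1}\right)\right].
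\end{equation}

\subsection{Notation}

Test functions are bounded and measurable. We write $\|f\|$ for the supremum
norm, $\osc(f)=\sup f-\inf f$, and $\Osc(E)$ for the functions on $E$ with
$\osc(f)\leq1$. For probability measures,
$\|\nu-\nu'\|_{\tv}=\sup_{f\in\Osc}|\nu(f)-\nu'(f)|$. The Dobrushin coefficient
of a Markov kernel $P$ is $\beta(P)=\sup_{f\in\Osc}\osc(P(f))\leq1$.

\section{Statement of the main results}\label{secmain}

We use the parameters of~\cite{cddp}. For $0\leq p\leq n$, let
\[
h_{p,n}:=Q_{p,n}(1),\qquad P_{p,n}(f):=\frac{Q_{p,n}(f)}{h_{p,n}},\qquad
q_{p,n}:=\frac{\sup h_{p,n}}{\inf h_{p,n}},\qquad c_{p,n}:=\mu_p(h_{p,n}).
\]
Let $g_-(n)$ and $g_+(n)$ be the infimum and the supremum of all values of
$G_0,\ldots,G_{n-1}$. Put $m_\pm(n):=\sum_{p=0}^n\mu_p(1)g_\pm(n)^{n-p}$, with
$m_\pm(0):=\mu_0(1)$. The births after time $p$ enter through
\[
C_{p,n}:=\sum_{p<j\leq n}c_{j,n},\qquad
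\overline\beta_{p,n}:=\frac1{C_{p,n}}\sum_{p<j\leq n}c_{j,n}\,\beta(P_{j,n}),
\qquad m_{p,n}:=\frac{m_+(p)\,\|h_{p,n}\|}{C_{p,n}},
\]
with $\overline\beta_{p,n}=0$ and $m_{p,n}=\infty$ when $C_{p,n}=0$. Finally,
let
\[
\rho_{p,n}:=q_{p,n}\wedge m_{p,n},\qquad
\omega_{p,n}:=\rho_{p,n}\,(1-1/q_{p,n})\leq q_{p,n}-1.
\]

The model is \emph{homogeneous} if
$(E_n,G_n,M_{n+1},\mu_{n+1})=(E,G,M,\mu)$ for all $n\geq0$; the initial measure
$\mu_0$ remains arbitrary. We then write $Q=Q_1$, $g_-=\inf G$ and
$g_+=\sup G$, and we consider the three scenarios
\begin{equation}\label{three}
1)\ \ G=1,\qquad 2)\ \ g_+<1,\qquad 3)\ \ g_->1.
\end{equation}
The mixing condition is that, for some $k\geq1$ and $\epsilon\in(0,1]$,
\begin{equation}\label{mix}
M^k(x,\cdot)\geq\epsilon\,M^k(y,\cdot)\qquad\mbox{for all }x,y\in E.
\end{equation}
When it holds we set $\kappa:=\epsilon\,(g_-/g_+)^k$.

The first statement, \cite[Theorem 3.1]{cddp}, describes the exact flow.

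\begin{theo}\label{thlong}
Consider a homogeneous model.
\begin{enumerate}
\item Suppose that $G=1$ and that
$\tau_l:=\sup_x\|M^l(x,\cdot)-\eta_\infty\|_{\tv}$ is summable for some
invariant probability measure $\eta_\infty$. Then
$\gamma_n(1)=\mu_0(1)+n\mu(1)$ and $\|\eta_n-\eta_\infty\|_{\tv}=O(1/n)$.
\item Suppose that $g_+<1$ and $\mu\neq0$. Put
$\gamma_\infty:=\sum_{l\geq0}\mu Q^l$ and
$\eta_\infty:=\gamma_\infty/\gamma_\infty(1)$. Then, for some $c<\infty$, both
$|\gamma_n(f)-\gamma_\infty(f)|$ and $|\eta_n(f)-\eta_\infty(f)|$ are at most
$c\,g_+^n\|f\|$.
\item Suppose that $g_->1$ and that (\ref{mix}) holds. Then
$\Phi(\eta):=\eta Q/\eta(G)$ has a unique fixed point $\eta_\infty$, we have
$n^{-1}\log\gamma_n(1)\to\log\eta_\infty(G)$, and
$\|\eta_n-\eta_\infty\|_{\tv}$ decays exponentially fast.
\end{enumerate}
\end{theo}

The second statement is the main theorem.

\begin{theo}\label{thmain}
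Let $n\geq0$ and $N\geq1$.
\begin{enumerate}
\item[(i)] The masses $\gamma_n(1)$ and $\gamma_n^N(1)$ lie in
$[m_-(n),m_+(n)]$, and $\EE(\gamma_n^N(f))=\gamma_n(f)$ for every test function
$f$.
\item[(ii)] For $r\geq1$ there is $a_r<\infty$, depending only on $r$, such
that for all $f\in\Osc(E_n)$
\begin{equation}\label{Lr}
\sqrt N\,\EE\left(\left|[\eta_n^N-\eta_n](f)\right|^r\right)^{1/r}\leq a_r\,b_n,
\qquad
b_n:=\sum_{p=0}^n\left[\rho_{p,n}\,\beta(P_{p,n})
+\omega_{p,n}\,\overline\beta_{p,n}\right].
\end{equation}
\item[(iii)] The relative variance of the mass satisfies
\begin{equation}\label{var}
\EE\left(\left[\frac{\gamma_n^N(1)}{\gamma_n(1)}-1\right]^2\right)\leq
\prod_{0\leq p<n}\left(1+\frac{\omega_{p,n}^2}{4N}\right)-1.
\end{equation}
\item[(iv)] For a homogeneous model satisfying (\ref{mix}), the right side of
(\ref{var}) is at most $(1+d/N)^n-1$, where $d:=(\kappa^{-1}-1)^2/4$. In each
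of the scenarios (\ref{three}) we also have $\sup_n b_n<\infty$.
\end{enumerate}
\end{theo}

This contains every assertion of \cite[Theorem 3.2]{cddp}. Indeed,
$\rho_{p,n}\leq(1\wedge m_{p,n})\,q_{p,n}$, so the $p$-th term of $b_n$ is at
most half of the constant
\[
b_{p,n}=2\,(1\wedge m_{p,n})\,q_{p,n}
\left[q_{p,n}\,\beta(P_{p,n})+\overline\beta_{p,n}\right]
\]
given there. The variance bound stated there, for $n\geq1$ and $N>1$, follows
from
\[
\left(1+\frac dN\right)^n-1\leq\frac{nd}N\left(1+\frac dN\right)^{n-1}
\leq d\,\frac{n+1}{N-1}\left(1+\frac d{N-1}\right)^{n-1}.
\]

The last statement, \cite[Theorem 3.3]{cddp}, concerns fluctuations. Its limit
depends on the kernels $K_n:=K_{n,(\gamma_{n-1}(1),\eta_{n-1})}$, which
(\ref{mckean}) alone does not relate to $K_n^N$. A continuity condition, left
implicit in~\cite{cddp}, is therefore required. We assume that for all $n\geq1$
and all $f$
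\begin{equation}\label{cont}
\eta_{n-1}^N\left(|K_n^N(f)-K_n(f)|\right)\longrightarrow0
\quad\mbox{in probability as }N\to\infty,
\end{equation}
and we check this for the concrete kernels of~\cite{cddp} in
Section~\ref{secclt}.

\begin{theo}\label{thclt}
Under (\ref{cont}), the fields $(W_n^N)_{n\geq0}$ converge, in the sense of
finite dimensional distributions, to independent centered Gaussian fields
$(W_n)_{n\geq0}$ with
\[
\EE(W_n(f)W_n(g))=\eta_{n-1}\left(K_n(fg)-K_n(f)K_n(g)\right).
\]
For $n=0$ this is read as $\eta_0(fg)-\eta_0(f)\eta_0(g)$. In the same sense,
$\sqrt N[\gamma_n^N-\gamma_n]$ and $\sqrt N[\eta_n^N-\eta_n]$ converge jointly
to
\[
V_n^\gamma(f):=\sum_{p=0}^n\gamma_p(1)\,W_p(Q_{p,n}(f))
\quad\mbox{and}\quad
V_n^\eta(f):=\frac{V_n^\gamma(f-\eta_n(f))}{\gamma_n(1)}.
\]
\end{theo}

\section{Semigroup analysis}\label{secsg}

\subsection{Two elementary lemmas}\label{seclem}

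The first lemma says that one constant centers a test function at all later
times simultaneously.

\begin{lem}\label{lemcenter}
Let $f\in\Osc(E_n)$, let $\nu\neq0$ be a finite positive measure on $E_p$, and
put $s:=\nu Q_{p,n}(f)/\nu Q_{p,n}(1)$. Then, for $p\leq j\leq n$,
\[
|Q_{j,n}(f-s)|\leq\beta(P_{j,n})\,h_{j,n}
\quad\mbox{and}\quad
\osc\left(Q_{j,n}(f-s)\right)\leq\beta(P_{j,n})\,\|h_{j,n}\|.
\]
\end{lem}

\pf The number $s$ is the average of $P_{j,n}(f)$ against the weight
$(\nu Q_{p,j})(dx)\,h_{j,n}(x)$. So $P_{j,n}(f)-s$ takes its values in an
interval that contains $0$ and has length at most $\beta(P_{j,n})$. Multiplying
by $h_{j,n}$ gives both bounds. \cqfd

The second lemma is classical \cite[Chapter 4]{fk}, and we include its proof.
For a homogeneous model, write $h_l:=Q^l(1)$ and $\beta_l:=\beta(P_{0,l})$, so
that $h_{p,n}=h_{n-p}$ and $\beta(P_{p,n})=\beta_{n-p}$.

\begin{lem}\label{lemmix}
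Under (\ref{mix}) we have $q_{p,n}\leq1/\kappa$ and
$\beta_l\leq(1-\kappa^2)^{\lfloor l/k\rfloor}$. In particular
$\sum_{l\geq0}\beta_l\leq k/\kappa^2$.
\end{lem}

\pf Since $g_-^kM^k\leq Q^k\leq g_+^kM^k$, we have
$Q^k(x,\cdot)\geq\kappa\,Q^k(y,\cdot)$. Integrating $h_{l-k}$ gives
$h_l(x)\geq\kappa\,h_l(y)$ for $l\geq k$. For $l<k$ the same inequality follows
from $g_-^l\leq h_l\leq g_+^l$. This is the first claim.

For $l\geq k$ we have $P_{0,l}=R\,P_{0,l-k}$, with the Markov kernel
$R(x,dz):=Q^k(x,dz)\,h_{l-k}(z)/h_l(x)$. By the inequalities just proved,
$R(x,\cdot)\geq\kappa^2R(y,\cdot)$. The measures $R(x,\cdot)$ thus share a
common part of mass $\kappa^2$, so $R$ contracts oscillations by the factor
$1-\kappa^2$. Hence $\beta_l\leq(1-\kappa^2)\,\beta_{l-k}$. \cqfd

\subsection{Uniform bounds on the constants}\label{secunif}

\noindent\textbf{Proof of Theorem~\ref{thmain} (iv):}
By Lemma~\ref{lemmix}, $\omega_{p,n}\leq\kappa^{-1}-1$, which gives the first
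claim. The same lemma gives
\[
b_n\leq k\kappa^{-3}+r_n\quad\mbox{with}\quad
r_n:=\sum_{0\leq p<n}\omega_{p,n}\,\overline\beta_{p,n}.
\]
If $\mu=0$ then $r_n=0$, so we assume $\mu\neq0$.
\begin{enumerate}
\item If $G=1$, then $q_{p,n}=1$ and $r_n=0$.
\item If $g_+<1$, we use $C_{p,n}\geq c_{n,n}=\mu(1)$ for $p<n$ to get
\begin{equation}\label{sub}
\omega_{p,n}\leq\rho_{p,n}\leq m_{p,n}\leq A\,g_+^{n-p}\quad\mbox{with}\quad
A:=\frac{\mu_0(1)}{\mu(1)}+\frac1{1-g_+}.
\end{equation}
Hence $r_n\leq A/(1-g_+)$.
\item If $g_->1$, then $h_{l+1}=Q^l(G)\geq g_-h_l$. So
$C_{p,n}\geq c_{p+1,n}\geq g_-^{j-p-1}c_{j,n}$ for $p<j\leq n$, and
\[
r_n\leq\kappa^{-1}\sum_{j=1}^n\beta_{n-j}\sum_{0\leq p<j}g_-^{-(j-p-1)}
\leq\frac{k\kappa^{-3}}{1-1/g_-}.
\]
\end{enumerate}
In each case the bound does not depend on $n$. \cqfd

The estimate (\ref{sub}) does not use (\ref{mix}). Thus, when $g_+<1$ and
$\mu\neq0$, both $b_n$ and the right side of (\ref{var}) are bounded in $n$
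without any mixing assumption.

\subsection{Asymptotic properties}\label{seclong}

\noindent\textbf{Proof of Theorem~\ref{thlong}:}
Formula (\ref{explicit}) reads $\gamma_n=\mu_0Q^n+\sum_{l<n}\mu Q^l$.
\begin{enumerate}
\item The value of the mass is immediate. Put $S:=\sum_l\tau_l$. The sequence
$\tau_l$ is nonincreasing, so $\tau_n\leq S/n$. Therefore
$\gamma_n(1)\|\eta_n-\eta_\infty\|_{\tv}\leq\mu_0(1)\tau_n+\mu(1)S
\leq\gamma_n(1)S/n$.
\item Summing a geometric tail gives
$|\gamma_n(f)-\gamma_\infty(f)|\leq\mu(1)A\,g_+^n\|f\|$, with $A$ as in
(\ref{sub}). For the normalized measures, apply this to $f-\eta_\infty(f)$ and
divide by $\gamma_n(1)\geq\mu_0(1)\wedge\mu(1)$.
\item Each $\Phi^l(\eta)$ is a mixture of the measures $P_{0,l}(x,\cdot)$. The
ranges of the maps $\Phi^l$ are therefore nested sets of total variation
diameter at most $\beta_l$. By completeness there is a probability measure
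$\eta_\infty$ with $\|\Phi^l(\eta)-\eta_\infty\|_{\tv}\leq\beta_l$ for all $l$
and $\eta$. Since $\Phi$ is continuous, $\eta_\infty$ is its unique fixed
point. With $\lambda:=\eta_\infty(G)>1$ we have $\eta_\infty(h_l)=\lambda^l$,
so $\kappa\lambda^l\leq h_l\leq\lambda^l/\kappa$ by Lemma~\ref{lemmix}. Hence
$\gamma_n(1)/\lambda^n$ stays between two positive constants. It follows that
$\eta_n$ is a mixture of measures in the ranges of $\Phi^l$, $0\leq l\leq n$,
with weights $O(\lambda^{l-n})$. So
$\|\eta_n-\eta_\infty\|_{\tv}=O(\sum_{l\leq n}\lambda^{l-n}\beta_l)$, which
decays exponentially. \cqfd
\end{enumerate}

\section{Mean field particle approximations}\label{secpart}

Hoeffding's inequality \cite[Theorem 2]{hoeffding} states that if
$Y_1,\ldots,Y_N$ are independent with values in an interval of length $L>0$,
then $\mathbb{P}(|\sum_i(Y_i-\EE Y_i)|\geq tL\sqrt N)\leq2e^{-2t^2}$ for $t>0$.
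Also, each $Y_i$ has variance at most $L^2/4$. Applying these facts given
$\Fa_{p-1}$, we see that $W_p^N(\varphi)$ is conditionally centered and that
\begin{equation}\label{hoeff}
\EE\left(W_p^N(\varphi)^2\mid\Fa_{p-1}\right)\leq\frac{\osc(\varphi)^2}4,
\qquad
\EE\left(|W_p^N(\varphi)|^r\mid\Fa_{p-1}\right)^{1/r}\leq a_r\,\osc(\varphi),
\end{equation}
where $a_r^r:=\int_0^\infty2r\,t^{r-1}e^{-2t^2}dt$. Here $\varphi$ may be a
linear combination of fixed functions with $\Fa_{p-1}$-measurable coefficients.

\subsection{Intensity measures}\label{secint}

\noindent\textbf{Proof of Theorem~\ref{thmain} (i) and (iii):}
The exact and the particle masses both start at $\mu_0(1)$. For $p<n$, both
obey a recursion $x_{p+1}=\theta_px_p+\mu_{p+1}(1)$ with
$g_-(n)\leq\theta_p\leq g_+(n)$. So they lie in $[m_-(n),m_+(n)]$.

Fix $n$. Run the particle system up to time $p$ and the exact equation
afterwards; that is, set
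\[
\Lambda_p:=\gamma_p^NQ_{p,n}+\sum_{p<j\leq n}\mu_jQ_{j,n}\quad(0\leq p\leq n),
\qquad\Lambda_{-1}:=\gamma_n.
\]
Then $\Lambda_n=\gamma_n^N$. By the definition of $\widehat\gamma_p^N$, and by
(\ref{explicit}) when $p=0$,
\begin{equation}\label{prev}
\Lambda_{p-1}=\widehat\gamma_p^NQ_{p,n}+\sum_{p<j\leq n}\mu_jQ_{j,n}.
\end{equation}
Subtracting and using (\ref{local}), we find
\begin{equation}\label{incr}
[\Lambda_p-\Lambda_{p-1}](f)=\frac{\gamma_p^N(1)}{\sqrt N}\,W_p^N(Q_{p,n}(f)).
\end{equation}
Thus $\Lambda_p(f)$ is a bounded martingale going from $\gamma_n(f)$ to
$\gamma_n^N(f)$, which completes the proof of (i).

The measures $\gamma_p^N$ and $\widehat\gamma_p^N$ have the same mass. So both
$\Lambda_p(1)$ and $\Lambda_{p-1}(1)$ are at least
$\gamma_p^N(1)\inf h_{p,n}+C_{p,n}$. Keeping one of these two terms or the
other, and using $\gamma_p^N(1)\leq m_+(p)$, we obtain the key bound
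\begin{equation}\label{key}
\gamma_p^N(1)\,\|h_{p,n}\|\leq
\rho_{p,n}\left(\Lambda_p(1)\wedge\Lambda_{p-1}(1)\right).
\end{equation}
Since $\osc(h_{p,n})=(1-1/q_{p,n})\|h_{p,n}\|$, formulae (\ref{incr}),
(\ref{hoeff}) and (\ref{key}) yield
\[
\EE\left(\Lambda_p(1)^2\mid\Fa_{p-1}\right)
\leq\Lambda_{p-1}(1)^2+\frac{\gamma_p^N(1)^2\,\osc(h_{p,n})^2}{4N}
\leq\Lambda_{p-1}(1)^2\left(1+\frac{\omega_{p,n}^2}{4N}\right).
\]
Iterating over $0\leq p\leq n$, with $\omega_{n,n}=0$, and using unbiasedness,
we get (\ref{var}). \cqfd

\subsection{Probability distributions}\label{secprob}

\noindent\textbf{Proof of Theorem~\ref{thmain} (ii):}
Put $T_p:=\Lambda_p(f)/\Lambda_p(1)$, so that $T_{-1}=\eta_n(f)$ and
$T_n=\eta_n^N(f)$. Since $\Lambda_{p-1}(f-T_{p-1})=0$, we have
\[
T_p-T_{p-1}=\frac{[\Lambda_p-\Lambda_{p-1}](f-T_{p-1})}{\Lambda_p(1)}.
\]
By (\ref{incr}) and (\ref{key}), this gives
\begin{equation}\label{step}
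\sqrt N\,|T_p-T_{p-1}|\leq\rho_{p,n}\,|W_p^N(\varphi_p)|\quad\mbox{with}\quad
\varphi_p:=\frac{Q_{p,n}(f-T_{p-1})}{\|h_{p,n}\|}.
\end{equation}
As $T_{p-1}$ is $\Fa_{p-1}$-measurable, (\ref{hoeff}) applies to $\varphi_p$,
and it only remains to bound its oscillation.

Let $s$ be the constant of Lemma~\ref{lemcenter} for $\nu=\widehat\gamma_p^N$.
The first term of (\ref{prev}) vanishes on $f-s$, so the lemma gives
\[
\Lambda_{p-1}(1)\,|T_{p-1}-s|
=\Big|\sum_{p<j\leq n}\mu_jQ_{j,n}(f-s)\Big|
\leq C_{p,n}\,\overline\beta_{p,n}
\leq\Lambda_{p-1}(1)\,\overline\beta_{p,n}.
\]
Now write $Q_{p,n}(f-T_{p-1})=Q_{p,n}(f-s)+(s-T_{p-1})\,h_{p,n}$. Applying the
lemma to the first term, we get
\[
\osc(\varphi_p)\leq\beta(P_{p,n})+(1-1/q_{p,n})\,\overline\beta_{p,n}.
\]
By (\ref{step}) and (\ref{hoeff}), the $\mathbb{L}_r$ norm of
$\sqrt N(T_p-T_{p-1})$ is at most $a_r$ times the $p$-th term of $b_n$.
Minkowski's inequality gives (\ref{Lr}), and Theorem~\ref{thmain} is proved.
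\cqfd

\subsection{Fluctuations}\label{secclt}

\noindent\textbf{Proof of Theorem~\ref{thclt}:}
We follow the usual characteristic function argument (see
\cite[Chapter 9]{fk}). By Theorem~\ref{thmain}, $\gamma_p^N(1)\to\gamma_p(1)$
and $\eta_p^N(f)\to\eta_p(f)$ in probability. Fix test functions
$f_0,\ldots,f_n$, and let $v_p^N$ be the variance of $W_p^N(f_p)$ given
$\Fa_{p-1}$. It is constant for $p=0$, and it equals
$\eta_{p-1}^N(K_p^N(f_p^2)-K_p^N(f_p)^2)$ for $p\geq1$. By (\ref{cont}), it
converges in probability to $v_p:=\EE(W_p(f_p)^2)$.

The summands in (\ref{local}) are bounded, and they are conditionally
independent and centered. A third order Taylor expansion therefore gives
\[
\EE\left(e^{iW_p^N(f_p)}\mid\Fa_{p-1}\right)=e^{-v_p^N/2}+O(N^{-1/2}),
\]
with a deterministic bound on the remainder. So the left side tends to
$e^{-v_p/2}$ in $\mathbb{L}_1$. Conditioning successively at
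$p=n,n-1,\ldots,0$, we get
$\EE\exp(i\sum_pW_p^N(f_p))\to\exp(-\sum_pv_p/2)$. The fields are linear in the
test functions, so this proves the first claim. The second follows by Slutsky's
lemma from the sum of (\ref{incr}) over $p$ and from
$[\eta_n^N-\eta_n](f)=[\gamma_n^N-\gamma_n](f-\eta_n(f))/\gamma_n^N(1)$. \cqfd

It remains to check (\ref{cont}) for the concrete kernels of~\cite{cddp}. They
are given by
\[
K_{n+1,(m,\eta)}(f)=
\frac{m\,\eta(G_n)\,S_\eta(M_{n+1}(f))+\mu_{n+1}(f)}{m\,\eta(G_n)+\mu_{n+1}(1)},
\]
where, for an admissible parameter $e\geq0$,
\[
S_\eta(\varphi)=\frac{e\,\varphi+\eta((G_n-e)\varphi)}{\eta(G_n)}
\quad\mbox{or}\quad
S_\eta(\varphi)=e\,G_n\varphi+(1-e\,G_n)\,\frac{\eta(G_n\varphi)}{\eta(G_n)}.
\]
In both cases $K_{n+1,(m,\eta)}(f)$ is a linear combination of fixed bounded
functions. Its coefficients are continuous in $m$, in $e$, and in finitely many
integrals against $\eta$. Hence (\ref{cont}) holds when $e$ is constant, and
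more generally when $e(\eta_n^N)\to e(\eta_n)$ in probability.

This includes the choice where $1/e(\eta)$ is the $\eta$-essential supremum of
$G_n$. Indeed, put $u:=1/e(\eta_n)$. By unbiasedness, almost surely no particle
lies in $\{G_n>u\}$, while $\eta_n^N(G_n>t)\to\eta_n(G_n>t)>0$ for every $t<u$.

\end{document}
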